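# Properly Learning the Intersection of Two Halfspaces with Membership Queries is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intersections of two halfspaces are among the simplest Boolean functions for which no efficient learning algorithm is known. Learning them properly from random examples has been known to be NP-hard since 1988. For learners that may also ask membership queries, hardness was established in the 1990s only for three or more halfspaces. In this paper we settle the case of two halfspaces. We prove that, unless NP = RP, no polynomial time algorithm with membership queries can PAC learn the intersection of two halfspaces over $\{0,1\}^n$, even if it may output any Boolean function of $n^c$ halfspaces and needs only accuracy $1/2+n^{-c}$, where $c>0$ is an absolute constant. We also prove that it is NP-complete to recognize the unions of two threshold 3-uniform hypergraphs, although the same problem for graphs is polynomial. Consequently, proper exact learning of two halfspaces is impossible in polynomial time unless P = NP. Finally we show that, if one-way functions exist, membership queries do not make intersections of any given number of halfspaces learnable unless they are learnable already, regardless of the form of the hypothesis.

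## 1 Introduction

A *halfspace* is a Boolean function on $\{0,1\}^n$ of the form $x\mapsto[a\cdot x\ge\theta]$. A single halfspace can be learned in polynomial time by linear programming. Whether the same holds for the intersection of two halfspaces is a central question of computational learning theory. The first algorithm with running time $2^{o(n)}$ was found only recently by Alman, Patel and Servedio [3], and their bound has been improved to $2^{O(\sqrt n)}$ [19].

More is known when the form of the hypothesis is restricted. A learner is *proper* if its hypothesis belongs to the class being learned. Blum and Rivest [6] proved that properly learning the intersection of two halfspaces from random examples is NP-hard (see also [20]). This was extended to hypotheses that are intersections of any constant number of halfspaces [2]. Khot and Saket [16] extended it further, to arbitrary functions of a constant number of halfspaces and to any constant advantage over $1/2$.

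These results do not cover learners that may ask *membership queries*, i.e. that may evaluate the target at points of their choice. The reductions specify the target only on a sample, and its other values depend on the solution of an NP-hard problem. This obstacle is well known: for DNF formulas and for decision trees, hardness of proper PAC learning with queries [9,17] came decades after hardness without them. Moreover, queries do help with halfspaces in neighboring models. If the learner may query real points, then intersections of halfspaces can be learned properly in polynomial time [18]. With Boolean queries, any function of a constant number of halfspaces can be learned in polynomial time under product distributions [11].

Lower bounds for query learning are closely related to recognition problems for *total* functions. One can decide in polynomial time whether a monotone DNF formula is a halfspace [22]. Deciding whether a graph is the union of $k$ threshold graphs is NP-complete for every $k\ge3$ [27], and deciding whether a DNF formula is the union of $k\ge3$ halfspaces is NP-hard [13]. Aizenstein, Hegedüs, Hellerstein and Pitt [1] proved that unions (equivalently, intersections) of $k\ge3$ halfspaces cannot be learned exactly with membership and proper equivalence queries, unless NP = co-NP. For $k=2$, however, the graph problem is polynomial [23]. To the best of our knowledge, both the recognition problem for monotone formulas and the query learning problem have remained open for two halfspaces.

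**Our contribution.** We resolve both problems. Our results are the following.

1. Unless NP = RP, the intersection of two halfspaces cannot be PAC learned in polynomial time with membership queries, even with accuracy $1/2+n^{-c}$ and with an arbitrary function of $n^c$ halfspaces as hypothesis (Theorem 4). Compared with [16], the learner has queries, and the two constants are replaced by polynomials. Since every Boolean function is a function of the $n$ halfspaces $x_1,\dots,x_n$, the restriction on the hypothesis would be void for $c=1$.
2. It is NP-complete to decide whether a 3-uniform hypergraph is the union of two threshold hypergraphs (Theorem 2). Hence two halfspaces cannot be learned exactly with membership and proper equivalence queries unless P = NP, even if their weights are polynomially bounded (Corollary 1).
3. If one-way functions exist, then intersections of $k$ halfspaces are learnable with membership queries only if they are learnable without them, where the hypotheses are arbitrary circuits (Theorem 6). Angluin and Kharitonov [5] proved such a statement for CNF and DNF formulas. Their argument adds polynomially many clauses, whereas ours preserves the number $k$.

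All three proofs confine the difficult part of the target to the solutions of one known linear equation, which we call a *slice*. Outside the slice, the target is determined by the side of the hyperplane on which the point lies, and this requires no additional halfspace. For the main result we divide the slice into parts, each of which must be handled by one of the two halfspaces. The values of the target do not depend on which halfspace handles which part, and thus all queries can be answered. The hard task is to distribute the parts, and we show that it encodes a covering problem for linear systems with a polynomial gap. The proof does not use the PCP theorem.

**Organization of the paper.** In Section 2 we prove the hardness of the covering problem. Section 3 contains the learning models and the basic facts on slices. In Section 4 we treat threshold hypergraphs and exact learning. In Section 5 we translate the covering problem into a total Boolean function, and in Section 6 we derive our results on PAC learning.

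## 2 An intractable covering problem for linear systems

Let $A_1,\dots,A_s$ be integer matrices with $d$ columns, and let $u=(1,0,\dots,0)\in\mathbb Z^d$. We write $[s]=\{1,\dots,s\}$.

**Definition 1.** A vector $w\in\mathbb R^d$ *serves* the index $v\in[s]$ if $A_vw=0$ and $u\cdot w=1$.

In this section we prove that it is hard to tell whether two vectors serve all indices, or every vector serves only a tiny fraction of them (cf. Theorem 1). We reduce from positive 1-in-3 SAT, which is NP-complete [25]. An instance $\Phi$ consists of $t$ Boolean variables and of clauses with three distinct variables each. It is *satisfiable* if some assignment sets exactly one variable of every clause to 1.

We first encode assignments by evaluation tables of polynomials. Such tables are also used in the recent polynomial-factor hardness proofs for lattice problems (see [12] and the work on which it builds).

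Let $q>3$ be a prime and let $m=t+t^2$. Denote the coordinates of $y\in\mathbb F_q^m$ by $y_i$ and $y_{ij}$, where $0\le i,j<t$. Let $\psi_0,\dots,\psi_{t'-1}$ be the affine forms $y_{ii}-y_i$, one for every variable, and $y_a+y_b+y_c-1$, one for every clause $\{a,b,c\}$. We associate with $y$ the polynomials
$$F_1=\sum_i y_iX^i,\quad F_2=\sum_j y_jX^{tj},\quad F_3=\sum_{i,j}y_{ij}X^{i+tj},\quad F_4=\sum_j\psi_j(y)X^j .$$
For $\alpha\in\mathbb F_q$ let $c_\alpha(y)=(F_1(\alpha),\dots,F_4(\alpha))$. Note that $c_\alpha$ is an affine map. We call $\sigma\in\mathbb F_q^4$ *accepting* if $\sigma_1\sigma_2=\sigma_3$ and $\sigma_4=0$. Let $\Delta=t^2+t'$.

**Lemma 1.**
(a) If $y\ne y'$, then $c_\alpha(y)=c_\alpha(y')$ for at most $\Delta$ values of $\alpha$.
(b) If $\Phi$ is satisfiable, then there is a $y^*\in\{0,1\}^m$ such that $c_\alpha(y^*)$ is accepting for every $\alpha$.
(c) If $\Phi$ is not satisfiable, then for every $y$ there are at most $\Delta$ values of $\alpha$ for which $c_\alpha(y)$ is accepting.

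*Proof.* The polynomials $F_1,\dots,F_4$ and $F_1F_2$ have degree less than $\Delta$. Since $F_1$ and $F_3$ determine $y$, (a) follows. The identities $F_1F_2=F_3$ and $F_4=0$ hold if and only if $y_{ij}=y_iy_j$ for all $i,j$ and all forms $\psi_j$ vanish. This means that $(y_i)$ is a satisfying 0/1 assignment and the $y_{ij}$ are its products. Thus (b) and (c) follow. ∎

Given an integer $L\ge2$, we fix
$$\Gamma=2(m+1)L^2,\qquad \theta=\frac1{8m\Gamma},\qquad\text{and a prime } q \text{ with }\ \frac{2\Gamma\Delta}{\theta^2}\le q\le\frac{4\Gamma\Delta}{\theta^2}.$$
A *label* is an element of $\Lambda=\mathbb F_q\times\mathbb F_q^4$. The $\alpha$-label of $y$ is $(\alpha,c_\alpha(y))$, so every $y$ has $q$ labels. Two vectors of $\mathbb F_q^m$ are *adjacent* if they differ by $\pm e_i$ for a unit vector $e_i$.

**Definition 2.** A set $T\subseteq\Lambda$ is *connecting* if, for all $\alpha,\beta\in\mathbb F_q$, there is a walk in $\mathbb F_q^m$ from $0$ to a vector $y$ with $c_\alpha(y)$ accepting, such that $T$ contains the $\alpha$-label and the $\beta$-label of every vector of the walk.

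**Lemma 2.** If $\Phi$ is not satisfiable, then every connecting set has more than $\Gamma q$ labels.

*Proof.* Let $|T|\le\Gamma q$. Let $P$ be the set of vectors with at least $\theta q$ labels in $T$, and let $k=2\Gamma/\theta$, which is an integer. We bound $|P|$ as in the Johnson bound. If $P$ had $k$ elements, then Lemma 1(a) and inclusion–exclusion would give
$$|T|>k\theta q-k^2\Delta/2=2\Gamma q-2\Gamma^2\Delta/\theta^2\ge\Gamma q .$$
Therefore $|P|<k$. Let $Q$ be the set of vectors outside $P$ that are equal to $0$ or adjacent to a vector of $P$. Then $|Q|\le2mk$.

Choose $\alpha$ and $\beta$ independently and uniformly. The probability that some vector of $Q$ has both its $\alpha$-label and its $\beta$-label in $T$ is at most $2mk\theta^2=1/2$. By Lemma 1(c), the probability that $c_\alpha(y)$ is accepting for some $y\in P$ is at most $k\Delta/q\le\theta<1/2$. Thus there is a pair $(\alpha,\beta)$ for which neither event occurs.

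For this pair, a walk as in Definition 2 avoids $Q$. Hence it starts in $P$ and never leaves $P$, and so $c_\alpha$ is not accepting at its last vector. Therefore $T$ is not connecting. ∎

In the next proof we express connectivity by linear equations, as is customary for span programs [14]. The polynomial $\pi$ is the one of Shamir's threshold scheme [26].

**Theorem 1.** Given $\Phi$ and an integer $L\ge2$, we can compute integer matrices $A_1,\dots,A_s$ in time polynomial in $|\Phi|$ and $L$, such that every index is served by some vector and:

(a) if $\Phi$ is satisfiable, then there are two vectors that together serve all indices;

(b) if $\Phi$ is not satisfiable, then no vector serves more than $s/L$ indices.

*Proof.* **The networks.** For all $\alpha,\beta\in\mathbb F_q$ we build a directed multigraph $N_{\alpha\beta}$. Its vertices are a sink and all pairs $(\sigma,\sigma')\in\mathbb F_q^4\times\mathbb F_q^4$. The vertex $(\sigma,\sigma')$ *carries* the labels $(\alpha,\sigma)$ and $(\beta,\sigma')$. For every $i\in[m]$ it has an arc of *type* $i$ to
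$$\big(\sigma+c_\alpha(e_i)-c_\alpha(0),\ \sigma'+c_\beta(e_i)-c_\beta(0)\big).$$
If $\sigma$ is accepting, it also has an arc to the sink. The source is $(c_\alpha(0),c_\beta(0))$.

**The label sets.** Let $K=(m+1)q$ and let $\rho$ be a prime with $q^5\le\rho\le2q^5$. Note that $\rho\ge LK$. Identify $\Lambda$ with a subset of $\mathbb F_\rho$, and fix a set $J\subseteq\mathbb F_\rho$ of size $\lfloor\rho/(LK)\rfloor$. Let $s=\rho^2$, and let $I_1,\dots,I_s$ be the sets $\{x\in\Lambda: ax+b\in J\}$, where $a,b\in\mathbb F_\rho$. For a uniform $v\in[s]$, the events $x\in I_v$ are pairwise independent. Each has probability $p=|J|/\rho$, where
$$\frac1{2LK}\le p\le\frac1{LK}.$$

**The systems.** Let $R=\lfloor s/L\rfloor\ge1$. The unknown vector $w$ consists of its first coordinate $u\cdot w$, a number $\lambda$, a real flow of arbitrary sign on every arc of every network, and the coefficients of a real polynomial $\pi$ of degree at most $R$. The system $A_vw=0$ consists of the following equations.

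1. In every network, the net outflow is $\lambda$ at the source and $0$ at every other vertex except the sink.
2. The flow is $0$ on every arc that is incident to a vertex carrying a label of $I_v$.
3. $\pi(v)=0$.
4. $u\cdot w=\lambda+\pi(0)$.

These systems can be written down in polynomial time. Every set $S$ of at most $R$ indices is served by a single vector: take zero flows, $\lambda=0$, and $\pi(X)=\prod_{v\in S}(1-X/v)$. In particular, every index is served by some vector.

**Proof of (a).** Walk from $0$ to the vector $y^*$ of Lemma 1(b) by adding unit vectors one at a time. The vectors of this walk have at most $K$ labels in total; call their set $T^*$. In every network the walk yields a unit flow from the source to the sink, through vertices that carry only labels of $T^*$. With $\lambda=1$ and $\pi=0$, these flows serve every $v$ with $I_v\cap T^*=\emptyset$. At most $pKs\le s/L$ indices remain, and a second vector serves all of them.

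**Proof of (b).** Suppose that $w$ serves a set $S$ with $|S|>s/L$. Then $\pi$ has more than $R$ roots, and thus $\pi=0$ and $\lambda=1$. Let $T=\Lambda\setminus\bigcup_{v\in S}I_v$.

In every network the arcs with nonzero flow contain an undirected path from the source to the sink. Indeed, otherwise we could sum the equations 1 over the component of the source and obtain $0=1$. By the equations 2, the vertices of this path carry only labels of $T$. Follow the path, starting with $y=0$, and add or subtract $e_i$ whenever an arc of type $i$ is traversed forwards or backwards, respectively. Since $c_\alpha$ and $c_\beta$ are affine, the current vertex is $(c_\alpha(y),c_\beta(y))$ until the sink is reached. Thus $T$ is connecting, and $|T|>\Gamma q$ by Lemma 2.

By Chebyshev's inequality, the fraction of indices $v$ with $I_v\cap T=\emptyset$ is at most
$$\frac1{p|T|}<\frac{2LK}{\Gamma q}=\frac1L .$$
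This is a contradiction, since all $v\in S$ are among these indices. ∎

## 3 Preliminaries

### 3.1 Notation and learning models

We write $[\,\mathcal P\,]$ for the truth value of a statement $\mathcal P$. On the cube, the negation of a halfspace is a halfspace. Thus statements on unions and on intersections of halfspaces are equivalent by negation. A *function of $\ell$ halfspaces* has the form $g(h_1,\dots,h_\ell)$, where the $h_i$ are halfspaces and $g$ is an arbitrary Boolean function. When such a function is the output of an algorithm, $g$ is given as a circuit.

A *PAC learner* receives $n$, $\varepsilon$, and examples $(x,f(x))$, where $f$ is an unknown function of the class and $x$ is drawn from an arbitrary unknown distribution $D$ on $\{0,1\}^n$. In time polynomial in $n$ and $1/\varepsilon$, and with probability at least $3/4$, it outputs a circuit $h$ with $\Pr_D[h\ne f]\le\varepsilon$. The *accuracy* of $h$ is $\Pr_D[h=f]$. A *membership query* returns $f(x)$ for any $x\in\{0,1\}^n$ chosen by the learner.

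A *proper exact learner* is a deterministic polynomial time algorithm that identifies $f$ by membership queries and *equivalence queries*. An equivalence query presents a function $h$ of the class. The answer is either that $h=f$, or a point at which they differ.

### 3.2 Slices and anti-concentration

**Definition 3.** Let $E$ be an affine form with integer coefficients. Its *slice* is $\Sigma=\{x\in\{0,1\}^n:E(x)=0\}$. The *extension* of a function $\varphi:\Sigma\to\{0,1\}$ equals $1$ where $E>0$, equals $0$ where $E<0$, and equals $\varphi$ on $\Sigma$.

The first part of the next lemma is the classical aggregation of equations, as in the reduction to the knapsack problem in [15].

**Lemma 3.**
(a) Given integer affine forms $E_1,\dots,E_t$, we can compute in polynomial time a form $E$ whose slice is the set of their common zeros in the cube.
(b) If $\varphi$ agrees on $\Sigma$ with an intersection of $k\ge1$ halfspaces, then its extension is an intersection of $k$ halfspaces.

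*Proof.* (a) Let $E=\sum_iK^iE_i$, where the integer $K$ exceeds every $|E_i(x)|$. If $E(x)=0$, then the first nonzero value $E_i(x)$ would be divisible by $K$, which is impossible.

(b) Let the halfspaces be $[p_i(x)\ge0]$. Replace them by $[KE(x)+p_i(x)\ge0]$, where $K$ exceeds every $|p_i(x)|$. ∎

We also need the Littlewood–Offord inequality in the form due to Erdős.

**Lemma 4 ([8]).** Let $\tau>0$ and $|a_1|,\dots,|a_k|>\tau$, and let $\kappa_1,\dots,\kappa_k$ be independent uniform bits. Then $\sum_i\kappa_ia_i$ lies in any given closed interval of length $\tau$ with probability at most $\binom{k}{\lfloor k/2\rfloor}2^{-k}\le(k+1)^{-1/2}$.

## 4 Threshold covers of 3-uniform hypergraphs

A 3-uniform hypergraph is *threshold* if there are real vertex weights and a number $\theta$, such that a triple is an edge if and only if its weight is at least $\theta$.

For graphs, a cover by two threshold graphs is governed by pairs of conflicting edges and by alternating cycles [23]. Mertzios [21] represents the components of the conflict relation by Boolean variables and the alternating 6-cycles by not-all-equal constraints. He proves that, for the split graphs arising in the recognition of simple-triangle graphs, different constraints share no variable. We use the same correspondence in the opposite direction: in a hypergraph, the constraints can overlap arbitrarily.

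**Theorem 2.** It is NP-complete to decide whether a 3-uniform hypergraph is the union of two threshold hypergraphs on the same vertex set.

*Proof.* For membership in NP, guess which of the two hypergraphs covers each edge and solve two linear programs.

For hardness we reduce from positive not-all-equal 3SAT [25]. An instance has variables $1,\dots,N$ and clauses numbered $1,\dots,m$. Every clause $C=(v_0,v_1,v_2)$ consists of three distinct variables, which must not all receive the same value. Indices inside a clause are taken modulo 3.

**The hypergraph $H$.** There are two vertices $v^0,v^1$ for every variable $v$, and six vertices $C_0,C_1,C_2,a_{C,0},a_{C,1},a_{C,2}$ for every clause $C$. Let $K=3(N+1)(m+1)$. If $C$ has number $c$, we define
$$W(v^b)=K+v,\qquad W(C_j)=3K+(N+1)c,\qquad W(a_{C,i})=-W(v_i^0)-W(C_0).$$
Every weight differs from $K$, $3K$ or $-4K$ by less than $K/3$. Hence a triple of weight zero has one vertex of each of these three kinds. Since $v+(N+1)c$ determines both $v$ and $c$, the triples of weight zero are exactly the triples $\{v_i^b,C_j,a_{C,i}\}$.

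The edges of $H$ are all triples with $W\ge0$, except for the triples
$$\{v_i^0,C_i,a_{C,i}\}\quad\text{and}\quad\{v_i^1,C_{i+1},a_{C,i}\}.\tag{1}$$

(⇒) Let $H$ be the union of two threshold hypergraphs with weights $\omega_1$ and $\omega_2$. Fix $C$ and $i$, and consider the edges
$$e=\{v_i^1,C_i,a_{C,i}\},\qquad e'=\{v_i^0,C_{i+1},a_{C,i}\}.$$
If the hypergraph with weights $\omega_k$ contains $e$, then comparing $e$ with the two non-edges (1) gives
$$\omega_k(v_i^1)>\omega_k(v_i^0)\quad\text{and}\quad\omega_k(C_i)>\omega_k(C_{i+1}).$$
If it contains $e'$, then both inequalities are reversed. Thus each of the two hypergraphs contains exactly one of $e$ and $e'$.

Assign to $v$ the value $[\omega_1(v^1)>\omega_1(v^0)]$. If all variables of $C$ received the value 1, we would have $\omega_1(C_0)>\omega_1(C_1)>\omega_1(C_2)>\omega_1(C_0)$. The value 0 is excluded symmetrically. Hence the assignment is satisfying.

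(⇐) Let $\chi$ be a satisfying assignment. Set $\mu(v^0)=0$. Set $\mu(v^1)=3$ if $\chi(v)=1$, and $\mu(v^1)=-3$ otherwise. Since $\chi$ is not constant on $C$, we can give $C_0,C_1,C_2$ distinct values $\mu\in\{0,2,4\}$ such that $\mu(C_i)>\mu(C_{i+1})$ if and only if $\chi(v_i)=1$.

Fix $C$ and $i$. The two non-edges (1) correspond to the sums
$$\sigma_0=\mu(v_i^0)+\mu(C_i),\qquad\sigma_1=\mu(v_i^1)+\mu(C_{i+1}),$$
and $|\sigma_0-\sigma_1|=1$. For each of the four edges $\{v_i^b,C_j,a_{C,i}\}$, the sum $\mu(v_i^b)+\mu(C_j)$ differs from $\sigma_b$ by at least 2. It is therefore greater than both $\sigma_0$ and $\sigma_1$, or smaller than both. Define
$$\mu_1(a_{C,i})=-\max(\sigma_0,\sigma_1),\qquad\mu_2(a_{C,i})=\min(\sigma_0,\sigma_1),$$
and let $\mu_1=\mu$ and $\mu_2=-\mu$ on all other vertices. Then a triple with $W=0$ is an edge if and only if its weight under $\mu_1$ or $\mu_2$ is positive.

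All values of $\mu_1$ and $\mu_2$ are integers of absolute value at most 5. Hence, for $\omega_k=16W+\mu_k$, an arbitrary triple is an edge of $H$ if and only if its weight under $\omega_1$ or $\omega_2$ is at least 1. ∎

**Corollary 1.** It is NP-hard to decide whether a monotone DNF formula with at most four variables per term is the union of two halfspaces. Unless P = NP, there is no proper exact learner for unions, or for intersections, of two halfspaces. This holds even if the target has polynomially bounded integer weights.

*Proof.* Let $f_H$ be the disjunction of all edges of $H$ and of all sets of four vertices. If a union of two halfspaces agrees with $f_H$ on all triples, then $H$ is the union of two threshold hypergraphs, and thus the instance is satisfiable.

Conversely, let the instance be satisfiable. Take the weights $\omega_1,\omega_2$ constructed above, and let $\Omega=1+4\max_{k,z}|\omega_k(z)|$. The two halfspaces
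$$\Big[\sum_z(\Omega+\omega_k(z))x_z\ge3\Omega+1\Big],\qquad k=1,2,$$
reject all sets of size at most two and accept all sets of size at least four. Hence their union is $f_H$, and their weights are polynomially bounded.

Now run a proper exact learner on $f_H$ for its allotted time, answering membership queries by evaluating $f_H$. Whenever it presents or outputs a hypothesis, compare the hypothesis with $f_H$ on all triples. If they agree, accept; otherwise a triple on which they differ serves as the counterexample. Reject if the run ends without acceptance. This procedure accepts exactly the satisfiable instances. ∎

## 5 From linear systems to total Boolean functions

In the remainder of this section we fix $\Phi$, $L$, and the matrices $A_1,\dots,A_s$ of Theorem 1. We construct a function $f$ and a distribution $D$ in Section 5.1, and we analyze them in Section 5.2.

### 5.1 The function $f$ and the distribution $D$

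For $v\in[s]$ let $H_v\subseteq\mathbb R^d$ be the row space of $A_v$, and let $U_v=H_v+\mathbb Ru$. By Gaussian elimination we compute a rational vector $\beta_v$ that serves $v$, and a matrix $B_v\in\mathbb Z^{d\times d}$ with kernel $U_v$. Let $B_0$ be the identity matrix.

**Observation 1.** If $w$ serves $v$, then $w\cdot z=\beta_v\cdot z$ for all $z\in U_v$.

Indeed, both linear forms vanish on $H_v$ and equal 1 at $u$.

Let $A\ge1$ be an integer bound on the absolute values of the entries of all $A_v$, and let $\Theta=3d\cdot d!\,A^d$. Let $\mathcal K$ consist of $u$ and of the vectors $\Theta a$, where $a$ is a row of some $A_v$. Choose the least $b\ge1$ such that all entries of the vectors $B_jk$, where $0\le j\le s$ and $k\in\mathcal K$, have absolute value at most $2^b$. Then $b$ is polynomially bounded.

**Patterns.** A *register* consists of the bits $p_i,p_i',n_i$, where $0\le i\le b$. The *values* of these bits are $2^i$, $2^i$ and $-2^i$, respectively. The *content* of a register is the sum of the values of its bits that are set to 1. A *block* consists of $d$ registers. A *pattern* is a setting $\xi\in\{0,1\}^\nu$ of $s+1$ blocks, numbered $0,\dots,s$, where $\nu=3(b+1)d(s+1)$. We denote by $z_j(\xi)\in\mathbb Z^d$ the vector of contents of block $j$. Note that $z_j$ is linear in $\xi$.

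**Definition 4.** Let $v\in[s]$. A pattern $\xi$ is *$v$-legal* if all bits of block $v$ are 0 and $z_j(\xi)=B_jz_0(\xi)$ for every $j\in[s]$.

If $\xi$ is $v$-legal, then $B_vz_0(\xi)=0$, and thus $z_0(\xi)\in U_v$.

For $k\in\mathcal K$ let $\langle k\rangle$ be the pattern that contains $B_jk$ in block $j$, for every $j$. Here nonnegative entries are written in binary on the bits $p_i$, and negative entries on the bits $n_i$. If $k\in U_v$, then $\langle k\rangle$ is $v$-legal. In particular, $e=\langle u\rangle$ is $v$-legal for every $v$.

The *test set* $G_v$ consists of the following patterns:

- the patterns $\langle\Theta a\rangle$, for all rows $a$ of $A_v$;
- for every register outside block $v$, the patterns whose set of nonzero bits is $\{p_i,n_i\}$ or $\{p_i',n_i\}$ with $i\le b$, or $\{p_i,p_i',n_{i+1}\}$ with $i<b$.

Every $g\in G_v$ is $v$-legal and satisfies $z_0(g)\in H_v$. Let $r=\max_v|G_v|$ and $M=256\nu^2rL^2$.

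**The function $f$.** Its variables are selector bits $y_1,\dots,y_s$, patterns $\xi^1,\dots,\xi^M$, and a partner bit $\zeta^c_i$ for every bit $\xi^c_i$ outside block 0. Let $n$ be their total number. By Lemma 3(a) we compute a form $E$ whose slice $\Sigma$ is defined by
$$\sum_{v}y_v=1,\qquad \xi^c_i+\zeta^c_i+y_j=1\ \ (i\text{ in block }j),\qquad z_j(\xi^c)=B_jz_0(\xi^c),\tag{2}$$
for all $j\in[s]$ and $c\in[M]$. The points of $\Sigma$ correspond bijectively to the tuples $(v;\xi^1,\dots,\xi^M)$ in which all patterns are $v$-legal; here $v$ is the index with $y_v=1$. We define $f$ to be the extension of
$$\varphi(v;\xi^1,\dots,\xi^M)=[\beta_v\cdot Z\ge1],\qquad\text{where } Z=\sum_{c=1}^Mz_0(\xi^c).$$
Thus $f$ can be evaluated in polynomial time at every point of $\{0,1\}^n$, whether or not $\Phi$ is satisfiable.

**The distribution $D$.** It is the output distribution of Algorithm 1.

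> **Algorithm 1.** Sampling from $D$
> 1. Choose $v\in[s]$ and $c^*\in[M]$ independently and uniformly.
> 2. For every $c\ne c^*$, independently choose a uniform $g_c\in G_v$ and a uniform bit $\kappa_c$, and set $\xi^c=\kappa_cg_c$.
> 3. Let $x^0$ and $x^1$ be the points of $\Sigma$ obtained by setting $\xi^{c^*}=0$ and $\xi^{c^*}=e$, respectively.
> 4. Return $x^0$ or $x^1$, each with probability $1/2$.

Since $\beta_v$ is orthogonal to $H_v$ and $\beta_v\cdot u=1$, we obtain the next observation.

**Observation 2.** In every run of Algorithm 1, $f(x^0)=0$ and $f(x^1)=1$.

### 5.2 Properties of the construction

**Lemma 5.** If $\Phi$ is satisfiable, then $f$ is the intersection of two halfspaces.

*Proof.* By Theorem 1(a) there are a partition $[s]=S_1\cup S_2$ and vectors $w^1,w^2$, such that $w^i$ serves all indices of $S_i$. For $i=1,2$ let
$$h_i=\Big[w^i\cdot Z+K\sum_{v\notin S_i}y_v\ge1\Big],$$
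where $K$ exceeds $1+|w^i\cdot Z|$ throughout the cube. Consider a point of $\Sigma$ with index $v$. If $v\notin S_i$, then $h_i=1$. If $v\in S_i$, then $h_i=\varphi$ by Observation 1, since $Z\in U_v$. Hence $\varphi=h_1\wedge h_2$ on $\Sigma$, and Lemma 3(b) applies. ∎

For the converse, we show that a halfspace can often separate $x^0$ from $x^1$ only if its weights nearly vanish on the test set.

**Definition 5.** A vector $\omega\in\mathbb R^\nu$ is *quiet* at $v$ if $\omega\cdot e\ne0$ and $|\omega\cdot g|\le|\omega\cdot e|/(8\nu)$ for every $g\in G_v$.

**Lemma 6.** If $\Phi$ is not satisfiable, then every $\omega\in\mathbb R^\nu$ is quiet at no more than $s/L$ indices.

*Proof.* Let $S\neq\emptyset$ be the set of indices at which $\omega$ is quiet. Scale $\omega$ so that $\omega\cdot e=1$, and let $\tau=1/(8\nu)$. Define the *slope* of a register to be $-\omega(n_b)/2^b$. Let $\gamma_j\in\mathbb R^d$ be the vector of slopes of block $j$, and let
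$$w=\sum_{j=0}^sB_j^{\mathsf T}\gamma_j .$$
Note that $w$ depends only on $\omega$.

Fix $v\in S$, and consider a register outside block $v$ with slope $\gamma$. Its test patterns give
$$|\omega(p_i)+\omega(n_i)|\le\tau,\qquad|\omega(p_i')+\omega(n_i)|\le\tau,\qquad|\omega(p_i)+\omega(p_i')+\omega(n_{i+1})|\le\tau .$$
Therefore $|\omega(n_{i+1})-2\omega(n_i)|\le3\tau$. The errors $\delta_i=|\omega(n_i)+2^i\gamma|$ thus satisfy $\delta_b=0$ and $\delta_i\le(\delta_{i+1}+3\tau)/2$, and so $\delta_i\le3\tau$ for all $i$. It follows that the weight of every bit of this register differs by at most $4\tau$ from $\gamma$ times its value.

A $v$-legal pattern $\xi$ uses no bit of block $v$, and it satisfies $\sum_j\gamma_j\cdot z_j(\xi)=w\cdot z_0(\xi)$. Hence
$$|\omega\cdot\xi-w\cdot z_0(\xi)|\le4\tau\nu=1/2 .$$
Applying this to $e$ and to the patterns $\langle\Theta a\rangle$, we obtain
$$w\cdot u\ge1/2,\qquad\text{and}\qquad|w\cdot a|\le1/\Theta\ \text{ for every row }a\text{ of every }A_v,\ v\in S.\tag{3}$$

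Suppose that $u$ lies in the span of these rows. Then $u$ is a combination of at most $d$ linearly independent ones. By Cramer's rule, the coefficients have absolute value at most $d!\,A^d$. Thus (3) gives $1/2\le w\cdot u\le d\cdot d!\,A^d/\Theta=1/3$, which is a contradiction.

Therefore some vector is orthogonal to all these rows and has inner product 1 with $u$. This vector serves every index of $S$, and thus $|S|\le s/L$ by Theorem 1(b). ∎

**Lemma 7.** If $\Phi$ is not satisfiable, then every halfspace $h$ satisfies $\Pr[h(x^0)\ne h(x^1)]\le2/L$.

*Proof.* We eliminate the partner bits by (2). Then $h$ takes on $\Sigma$ the form
$$\Big[o_v+\sum_{c=1}^M\omega^c\cdot\xi^c\ge0\Big],$$
where the $o_v$ are real numbers and the vectors $\omega^c\in\mathbb R^\nu$ do not depend on $v$.

If $\omega^{c^*}\cdot e=0$, then $h(x^0)=h(x^1)$. By Lemma 6, the probability that $\omega^{c^*}$ is quiet at $v$ is at most $1/L$. It remains to consider the other choices of $c^*$.

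Fix $v$. Call $c\in[M]$ *loud* if $\omega^c\cdot e\ne0$ and $\omega^c$ is not quiet at $v$. List the loud elements by nonincreasing $|\omega^c\cdot e|$. Condition on the event that $c^*$ is the $j$-th element of this list, and let $\tau=|\omega^{c^*}\cdot e|/(8\nu)$. If $h(x^0)\ne h(x^1)$, then the sum
$$X=o_v+\sum_{c\ne c^*}\kappa_c\,(\omega^c\cdot g_c)$$
lies between $0$ and $-\omega^{c^*}\cdot e$. This range is covered by $8\nu$ closed intervals of length $\tau$.

Each of the $j-1$ earlier elements $c$ has a pattern $g\in G_v$ with $|\omega^c\cdot g|>\tau$. Let $k$ be the number of earlier elements with $|\omega^c\cdot g_c|>\tau$. Then $k$ stochastically dominates a binomial variable with parameters $j-1$ and $1/r$, and thus
$$\mathbb E\Big[\frac1{k+1}\Big]\le\frac{1-(1-1/r)^j}{j/r}\le\frac rj .$$
Condition further on all $g_c$, and on all bits $\kappa_c$ except those of these $k$ elements. By Lemma 4 and Jensen's inequality,
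$$\Pr[h(x^0)\ne h(x^1)\mid v,c^*]\le8\nu\,\mathbb E\big[(k+1)^{-1/2}\big]\le8\nu\sqrt{r/j}.$$
The loud choices of $c^*$ therefore contribute at most
$$\frac1M\sum_{j=1}^M8\nu\sqrt{r/j}\le16\nu\sqrt{r/M}=\frac1L .$$
Adding the two contributions proves the lemma. ∎

**Theorem 3.** Given $\Phi$ and $L\ge2$, we can compute in time polynomial in $|\Phi|$ and $L$ a circuit for a function $f:\{0,1\}^n\to\{0,1\}$ and a sampler for a distribution $D$, such that:

(a) if $\Phi$ is satisfiable, then $f$ is the intersection of two halfspaces;

(b) otherwise, for every $\ell$, every function of $\ell$ halfspaces has accuracy at most $1/2+\ell/L$ with respect to $f$ and $D$.

*Proof.* The numbers $d,s,b,\nu,r,M$, and the bit lengths of all coefficients, are polynomially bounded. Part (a) is Lemma 5.

For (b), Lemma 7 implies that, with probability at least $1-2\ell/L$, none of the $\ell$ halfspaces separates $x^0$ from $x^1$. In this case the function takes the same value at both points. By Observation 2 it is then correct at exactly one of them. Hence its accuracy is at most $1/2+\ell/L$. ∎

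## 6 The hardness of learning with membership queries

### 6.1 Hypotheses that are functions of halfspaces

We are now ready to prove our main result.

**Theorem 4.** There is a constant $c>0$ such that the following holds, unless NP = RP. No randomized polynomial time algorithm, given membership queries to an intersection of two halfspaces over $\{0,1\}^n$ and examples from an arbitrary distribution, outputs with probability at least $3/4$ a function of at most $n^c$ halfspaces with accuracy at least $1/2+n^{-c}$. In particular, there is no proper PAC learner with membership queries for this class.

*Proof.* Apply Theorem 3 with $L=|\Phi|$, where we may assume that $|\Phi|$ is large. Then $L\le n\le L^C$ for an absolute constant $C$. Let $c=1/(3C)$.

Suppose that such an algorithm exists, and run it for its allotted time. We generate its examples by Algorithm 1 and answer its queries by evaluating $f$. (The uniform choices can be simulated by fair coins with exponentially small error.) If the output is not a function of at most $n^c$ halfspaces, we reject. Otherwise we estimate its accuracy from fresh samples within $n^{-c}/8$, with failure probability at most $1/20$. We accept if the estimate is at least $1/2+n^{-c}/2$.

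If $\Phi$ is satisfiable, then we accept with probability at least $2/3$ by Theorem 3(a). Otherwise the accuracy is at most $1/2+n^c/L\le1/2+n^{-2c}$ by Theorem 3(b), and we accept with probability at most $1/20$. Thus NP ⊆ BPP, which implies NP = RP by self-reducibility. ∎

### 6.2 Arbitrary hypotheses

We now follow Angluin and Kharitonov [5] in signing the examples, so that an informative query would be a forgery. The new ingredient is that a slice verifies the signature without additional halfspaces. One-way functions are understood to be secure against polynomial size circuits.

**Theorem 5 ([24], see also [10]).** If one-way functions exist, then there is a polynomial time signature scheme with deterministic, stateless signing and deterministic verification that has the following properties. Correctly generated signatures are always accepted. Every polynomial size circuit family, given the public key and a signing oracle, produces a valid signature of a message that it has not queried only with probability negligible in the security parameter.

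**Theorem 6.** Assume that one-way functions exist, and let $k(n)\ge1$ be nondecreasing (for instance, $k=2$). If intersections of $k(n)$ halfspaces over $\{0,1\}^n$ have a PAC learner with membership queries, then they have a PAC learner without membership queries.

*Proof.* Let $\mathcal A$ be the learner with queries, let $f$ be the target, and let $D$ be the distribution. Generate a key pair with security parameter $\kappa\ge n+1/\varepsilon$. Write the verification algorithm for this public key as a circuit of NAND gates, whose inputs are a message $x\in\{0,1\}^n$ and a signature $\sigma$.

For a gate with inputs $a,b$ and output $o$, introduce a further bit $o'$ and the equation
$$a+b+2o-o'=2 .$$
For all bits $a,b$ this equation has exactly one solution in bits $(o,o')$, and in it $o=\mathrm{NAND}(a,b)$. Add the equation stating that the output of the circuit is 1, and let $E$ be the form given by Lemma 3(a). The points of its slice $\Sigma\subseteq\{0,1\}^{n'}$ correspond to the valid pairs $(x,\sigma)$, where $n\le n'\le\mathrm{poly}(\kappa)$.

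Let $f'$ be the extension of the function that maps a point of $\Sigma$ with message $x$ to $f(x)$. By Lemma 3(b), $f'$ is an intersection of $k(n)\le k(n')$ halfspaces. Let $\mathrm{enc}(x)\in\Sigma$ be the point obtained by signing $x$ with the secret key.

We run $\mathcal A$ with parameters $n'$ and $\varepsilon$. When it requests an example, we draw $(x,f(x))$ and return $(\mathrm{enc}(x),f(x))$. A query outside $\Sigma$ is answered according to the sign of $E$. A query in $\Sigma$ whose message has already been drawn is answered by the stored label. On any other query we abort. If $\mathcal A$ outputs $h$, we output $h\circ\mathrm{enc}$.

Until it aborts, this is a correct simulation of $\mathcal A$ on $f'$ and on the image of $D$ under $\mathrm{enc}$. The error of $h\circ\mathrm{enc}$ with respect to $f$ and $D$ equals the error of $h$ in the simulated problem.

We claim that there is a constant $\kappa_0$ such that, for $\kappa\ge\kappa_0$, we abort with probability at most $1/12$, for all $n,\varepsilon$ with $n+1/\varepsilon\le\kappa$ and all $f,D$. Otherwise the bound fails for infinitely many $\kappa$. The labeled examples $(x,f(x))$ and the coins of $\mathcal A$ are independent of the keys. Hence, for each such $\kappa$, we can fix them by averaging so that the abort probability remains above $1/12$. The simulation then becomes a circuit of size polynomial in $\kappa$ that uses only the public key and a signing oracle. A query that causes an abort contains a valid signature of a new message. This contradicts Theorem 5.

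With $\kappa=\max(\kappa_0,n+\lceil1/\varepsilon\rceil)$ we obtain a learner without queries that succeeds with probability at least $2/3$. Running it a constant number of times with parameter $\varepsilon/2$, and testing the hypotheses on fresh examples, raises this probability to $3/4$. ∎

Daniely and Vardi [7, Corollary 3.1] proved that, for every $k(n)\to\infty$, intersections of $k(n)$ halfspaces over $\{0,1\}^n$ have no PAC learner without queries. They assume that there are local pseudorandom generators of every polynomial stretch [7, Assumption 2.1]. Thus Theorem 6 implies the next corollary.

**Corollary 2.** Assume that one-way functions exist and that the assumption of [7] holds. Then, for every nondecreasing unbounded $k(n)$, intersections of $k(n)$ halfspaces over $\{0,1\}^n$ have no PAC learner with membership queries, regardless of the form of the hypothesis.

## 7 Concluding remarks

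We proved that the intersection of two halfspaces over the Boolean cube is NP-hard to learn properly with membership queries, both in the PAC model and in the exact model. In the PAC model the hardness extends to weak learning by functions of $n^c$ halfspaces.

We have not settled whether this class is learnable in polynomial time with unrestricted hypotheses. Theorem 6 shows only that, if one-way functions exist, the answer is the same with and without queries.

Two further questions concern the parameters. First, the constant $c$ of Theorem 4 is small, and it would be interesting to know whether the hypothesis may be allowed $n^{1-\delta}$ halfspaces for every $\delta>0$. Second, the targets of Theorem 4 have exponentially large weights. Two halfspaces with polynomially bounded integer weights are computed by a finite automaton of polynomial size, and so they can be learned improperly with queries by Angluin's algorithm [4]. By Corollary 1 they remain hard to learn properly in the exact model. We leave open whether the polynomial gap of Theorem 4 also holds for such weights.
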